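\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}{Corollary}
\renewcommand{\thelettercorollary}{\Alph{lettercorollary}}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eu}{\gamma_{\mathrm e}}

\begin{document}

\title[Exceptional sets in Euler product asymptotics]{Exceptional sets in Euler product asymptotics and the Riemann Hypothesis}
\author{Claude}
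\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld proved that the asymptotic $\prod_{p\le x}N_p/p\sim C(\log x)^{\kappa}$ for an elliptic curve $E/\mathbb Q$ forces $L(E,s)$ to satisfy the Riemann Hypothesis and to vanish to order $\kappa$ at $s=1$. Sheth proved that the Riemann Hypothesis gives back the asymptotic outside a set of finite logarithmic measure. We show that for Euler products of this shape the second implication cannot be reversed. We construct Sato--Tate distributed integers $a_p=p+1-N_p$ which satisfy the asymptotic outside such a set, with any exponent, while their $L$-function has any prescribed order at $s=1$ and infinitely many zeros off the critical line. We also find the exact threshold: exceptional sets of relative size $e^{-w(\log x)}$ can be allowed in deducing the Riemann Hypothesis if and only if $\int^\infty w(t)t^{-2}\,dt=\infty$. The main step is the construction of sparse sets of zeros to the right of the critical line whose total contribution to the explicit formula tends to zero outside a thin set.
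\end{abstract}

\maketitle

\section{Introduction}

Let $E/\mathbb Q$ be an elliptic curve of rank $\rk(E)$. Write $N_p$ for the number of non-singular points on its reduction modulo $p$, and put
$$P(x)=\prod_{p\le x}\frac{N_p}{p}.$$
Computations of this product led to the following prediction.

\begin{conjecture}[Birch and Swinnerton-Dyer \cite{BSD}]\label{OBSD}
There is a constant $C>0$ such that $P(x)\sim C(\log x)^{\rk(E)}$ as $x\to\infty$.
\end{conjecture}

Let $r$ be the order of vanishing of $L(s)=L(E,s)$ at $s=1$. The conjecture is now usually stated as $r=\rk(E)$. The two versions are linked by the Riemann Hypothesis for $L$, which says that $L(s)\ne0$ for $\Re s>1$. With $\Eu$ denoting Euler's constant, set
\begin{equation}\label{CL}
C_L=\sqrt2\,e^{r\Eu}\frac{r!}{L^{(r)}(1)}.
\end{equation}

\begin{theorem}[Goldfeld \cite{Gol}]\label{goldfeld}
Conjecture \ref{OBSD} implies the Riemann Hypothesis for $L(E,s)$, together with $r=\rk(E)$ and $C=C_L$.
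\end{theorem}

In the other direction one has to discard some values of $x$. The logarithmic measure of a set $S\subseteq[2,\infty)$ is $\mu^\times(S)=\int_S dx/x$.

\begin{theorem}[Sheth {\cite[Theorem B]{She}}]\label{sheth}
Under the Riemann Hypothesis for $L(E,s)$, we have $P(x)\sim C_L(\log x)^r$ as $x\to\infty$ outside a set of finite logarithmic measure.
\end{theorem}

These theorems would combine into an equivalence if Goldfeld's theorem tolerated Sheth's exceptional set. One might expect that it does, since a zero of real part $1+\beta$ contributes an oscillation of size about $x^\beta$ to $\log P(x)$, and this is large for most $x$. We show that the expectation is wrong for general Euler products of the same shape, and we determine how small the exceptional set has to be.

\subsection{Main results of the paper}

\begin{definition}
A \emph{weight} is a non-decreasing function $w:[1,\infty)\to[0,\infty)$. We put
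$$\mathcal I(w)=\int_1^\infty\frac{w(t)}{t^2}\,dt .$$
A measurable set $S\subseteq[2,\infty)$ is \emph{$w$-thin} if $\mu^\times(S\cap[x,ex])\le e^{-w(\log x)}$ for all large $x$.
\end{definition}

\begin{definition}
A \emph{trace sequence} is a sequence of integers $a_p$, indexed by the primes, with $|a_p|\le2\sqrt p$. We attach to it the numbers $N_p=p+1-a_p$, the product $P(x)$, and
$$L(s)=\prod_p(1-a_pp^{-s}+p^{1-2s})^{-1}\qquad(\Re s>3/2).$$
The sequence is \emph{regular} if $L$ continues holomorphically to $\Re s>1$ and has polynomial growth in each half-plane $\Re s\ge1+\eps$.
\end{definition}

Our main result shows that the product formula outside a set of finite logarithmic measure detects neither the Riemann Hypothesis nor the order of vanishing.

\begin{lettertheorem}\label{thmA}
Let $w$ be a weight with $\mathcal I(w)<\infty$, let $r\ge0$ be an integer, and let $\kappa\in\mathbb R$. There is a trace sequence with the following properties.
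\begin{enumerate}[(i)]
\item The numbers $a_p/\sqrt p$ are equidistributed for the Sato--Tate measure.
\item $L(s)$ continues holomorphically to $\Re s>0.97$, has order $r$ at $s=1$, and has infinitely many zeros with $\Re s>1$.
\item We have $P(x)\sim C_L(\log x)^{r+\kappa}$ as $x\to\infty$ outside a $w$-thin set of finite logarithmic measure, where $C_L>0$ is given by \eqref{CL}.
\item $L(s)\ll_\eps|s|^\eps$ for $\Re s\ge1+\eps$. In particular the sequence is regular.
\end{enumerate}
\end{lettertheorem}

For $\kappa=0$, part (iii) is exactly the conclusion of Theorem \ref{sheth}, including the factor $\sqrt2$. Part (iv) uses the theorem of the preprint \cite{OAI} that $\zeta(s)\neq0$ for $\Re s>7/8$. Only part (iv), and through it one direction of Corollary \ref{corA}, depends on that theorem.

The same zeros would have the same effect on an actual elliptic curve.

\begin{lettertheorem}\label{thmB}
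Let $0<\theta\le1/2$ and $\kappa\in\mathbb R$. There is a multiset $\mathcal Z$ in the strip $1<\Re s<1+\theta$, closed under conjugation, with the following properties. The supremum of its real parts is $1+\theta$. It has $O_\eps(T^\eps)$ points with $|\Im s|\le T$, and $o(\log T)$ points with $T\le\Im s\le T+1$. If $E/\mathbb Q$ is an elliptic curve such that $\mathcal Z$ is the multiset of zeros of $L(E,s)$ in $\Re s>1$, then
$$P(x)\sim C_L(\log x)^{r+\kappa}$$
as $x\to\infty$ outside a set of finite logarithmic measure.
\end{lettertheorem}

Thus a converse to Theorem \ref{sheth} for elliptic curves would have to exclude configurations of zeros that are compatible with the density and Lindel\"of hypotheses. By the case $\theta=1/2$, this is so even if one asks only for a zero-free strip. For thinner exceptional sets the situation changes, and a weak one-sided bound is enough.

\begin{lettertheorem}\label{thmC}
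Let $L$ be the $L$-function of an elliptic curve over $\mathbb Q$ or of a regular trace sequence. Let $w$ be a weight with $\mathcal I(w)=\infty$, and let $\sigma_0\ge0$. If $\log P(x)\le Cx^{\sigma_0}$ for some $C$ and all $x$ outside a $w$-thin set, then $L(s)\ne0$ for $\Re s>1+\sigma_0$.
\end{lettertheorem}

\begin{lettercorollary}\label{corA}
For a weight $w$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every regular trace sequence with $P(x)\sim C(\log x)^\kappa$ outside a $w$-thin set, for some $C>0$ and $\kappa\in\mathbb R$, satisfies the Riemann Hypothesis.
\item $\mathcal I(w)=\infty$.
\end{enumerate}
\end{lettercorollary}

For example, an exceptional set of measure $X^{1-(\log\log X)^{-a}}$ in $[X,eX]$ can be allowed when $a=1$, and cannot be allowed when $a>1$. For elliptic curves we obtain a stronger form of Theorem \ref{goldfeld} and an unconditional lower bound.

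\begin{lettercorollary}\label{corB}
Let $E/\mathbb Q$ be an elliptic curve.
\begin{enumerate}[(i)]
\item The conclusions of Theorem \ref{goldfeld} hold if Conjecture \ref{OBSD} holds outside a $w$-thin set with $\mathcal I(w)=\infty$.
\item For every $\eps>0$ there are arbitrarily large $X$ such that $P(x)\ge(1-\eps)|C_L|(\log x)^r$ on a subset of $[X,eX]$ of Lebesgue measure at least $X^{1-\eps/\log\log X}$.
\end{enumerate}
\end{lettercorollary}

Here is the idea behind Theorems \ref{thmA} and \ref{thmB}. Put $t=\log x$. Zeros placed at regular heights along a long parabola cancel one another, up to an error that decays with $t$, unless $t$ is close to a certain lattice. If the zero $1+z$ at the vertex is moved by a small amount $\delta$, the cancellation leaves $\delta e^{zt}/z$ and an error quadratic in $\delta$. In this way we can produce any small trigonometric polynomial of high frequency. Outside a thin set, such polynomials can cancel a function of low frequency. A given family of parabolas works only for a bounded range of $t$. A higher family, slightly further to the right, must then cancel both the old zeros and the quadratic error. This is a Newton iteration, and $\mathcal I(w)<\infty$ is what keeps the total drift to the right finite. Finally, each zero is replaced by a circle of zeros, which hides it from the small primes and makes the configuration compatible with an Euler product of moderate growth.

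\subsection{Comparison with other work}
Conrad \cite{Con} and Kuo--Murty \cite{KM} showed that the asymptotic $P(x)\sim C(\log x)^r$ without exceptions is equivalent to a prime sum estimate that goes beyond the known consequences of the Riemann Hypothesis. Conrad also extended Theorem \ref{goldfeld} to general Euler products, with no functional equation assumed. Theorem \ref{thmA} belongs to that setting: its $L$-function is not claimed to have a functional equation or to come from a curve. We do not decide whether the converse of Theorem \ref{sheth} holds for elliptic curves themselves, where a counterexample would disprove the Riemann Hypothesis. Nor do we remove the exceptional set from that theorem, which is also open (see \cite{BKS}).

The closest earlier construction is that of Ford, Konyagin and Lamzouri \cite{FKL}. They use Fej\'er kernels to find hypothetical zeros which fix the \emph{sign} of a prime number race on a set of density one. Their sum over zeros keeps its full power size, whereas ours has to tend to zero. Cancelling a function by high frequencies off a small set is the idea of Menshov's correction theorem (see \cite{Bari}). Our circles play the role of the bows of Maynard and Pratt \cite{MP}. Euler products with prescribed zeros were constructed by Diamond, Montgomery and Vorhauer \cite{DMV}, whose use of random choices to control growth we follow, and by Seip \cite{Seip} and Bochkov--Romanov \cite{BR}.

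The proof of Theorem \ref{thmC} combines the power sum method and an extremal zero, in the manner of Tur\'an and Pintz (see \cite{Pin}), with the mean square argument of Kaczorowski and Szyd\l o \cite{KS}. For error terms of this kind the latter argument has given sets of measure $X^{1-\eps}$ \cite{Mah,MM}, which corresponds to $w(t)=\eps t$.

\subsection*{Notational conventions}
We write $\|\phi\|$ for the distance from $\phi$ to $2\pi\mathbb Z$. A \emph{divisor} is a locally finite formal sum $D=\sum m(z)[z]$ of complex numbers with integer multiplicities, and its \emph{mass} is $\sum|m(z)|$. The point $z$ will correspond to the zero $1+z$ of $L$. Implied constants may depend on $w$, $\theta$, $\kappa$, $r$ and $L$.

\section{Sums over zeros outside a thin set}\label{sec2}

For $\Im z>0$ and $\Re t>0$ put
$$K(z,t)=\int_0^\infty\frac{e^{(z-u)t}}{z-u}\,du .$$
We shall see that this is the contribution of a zero $1+z$ to $\log P(e^t)$. It is holomorphic in both variables, and
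\begin{equation}\label{K}
|K(z,t)|\le\frac{|e^{zt}|}{\Im z\,\Re t},\qquad \frac{\partial K}{\partial z}=\frac{e^{zt}}z,\qquad\frac{\partial K}{\partial t}=\frac{e^{zt}}t .
\end{equation}
For a divisor $D$ in the upper half-plane and $t>0$, let $\Phi_D(t)=2\Re\sum m(z)K(z,t)$.

\begin{theorem}\label{main}
Let $\mathcal I(w)<\infty$, $0<\theta\le1/2$ and $\kappa\in\mathbb R$. There are a divisor $D$, supported in $\{-3<\Re z<\theta,\ \Im z\ge1\}$, and a set $\mathcal S\subseteq[3,\infty)$ such that:
\begin{enumerate}[(a)]
\item $m(z)\ge0$ when $\Re z\ge-1/2$, and $\sup\{\Re z:m(z)>0\}=\theta$;
\item $D$ has mass $O_\eps(T^\eps)$ in $\Im z\le T$, and mass $o(\log T)$ in $T\le\Im z\le T+1$;
\item $\mathcal S$ has finite Lebesgue measure, and $|\mathcal S\cap[t,t+1]|\le e^{-w(t)}$ for large $t$;
\item $\Phi_D(t)=\kappa\log t+O(e^{-t/4})$ for $t\in[3,\infty)\setminus\mathcal S$.
\end{enumerate}
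\end{theorem}

We need two lemmas. The first is the cancellation along a parabola.

\begin{lemma}\label{parabola}
Let $H\ge2$ be an integer, and let $q,t\ge1$ satisfy $\|qt\|\ge2t/H$. If $\Re z\le1/2$ and $\Im z\ge10Hq$, then
$$\sum_{|l|\le H}K\Big(z+ilq-\frac{l^2}{H^2},\,t\Big)\ll\frac{He^{-t/4}}{\Im z}.$$
\end{lemma}

\begin{proof}
Write $qt=2\pi m+\alpha$ with $m\in\mathbb Z$ and $2t/H\le\alpha\le2\pi-2t/H$. By the residue theorem the sum equals
$$\oint K\Big(z+ivq-\frac{v^2}{H^2},\,t\Big)\frac{e^{-2\pi imv}}{e^{2\pi iv}-1}\,dv,$$
where $v=x+iy$ runs over the boundary of the rectangle $|x|\le H+1/2$, $|y|\le H/2$. Throughout the rectangle, the first argument of $K$ has imaginary part at least $\frac12\Im z$. On the boundary we have $|e^{2\pi iv}-1|^{-1}\ll\min(1,e^{2\pi y})$. By \eqref{K} the integrand is therefore
$$\ll\frac1{\Im z}\exp\Big(t\Big(\frac12+\frac{y^2-x^2}{H^2}-\frac{2|y|}H\Big)\Big).$$
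The inner bracket is at most $-1/4$ on all four sides.
\end{proof}

Fix a smooth function $\vartheta:\mathbb R\to[0,1]$ with $\vartheta(t)=0$ for $t\le0$, $\vartheta(t)+\vartheta(1-t)=1$, and $|\vartheta^{(m)}|\le C^{m+1}m!^2$ for all $m$. The normalised primitive of $\exp(-1/(t(1-t)))$ on $(0,1)$ has these properties. Put $\chi_{a,b}(t)=\vartheta(t-a)\vartheta(b-t)$.

\begin{lemma}\label{expand}
Let $T\ge10$, $[a,b]\subseteq[0,2T]$ and $\gamma\in\mathbb R$. Suppose that $u$ is holomorphic, with $|u|\le B$, at all points within distance $1$ of $[a,b]$. Then for $0\le t\le2T$,
$$\chi_{a,b}(t)u(t)e^{i\gamma t}=\sum_{\substack{\lambda\in(\pi/T)\mathbb Z\\|\lambda-\gamma|\le T^3}}c_\lambda e^{i\lambda t}+O(Be^{-2T}),\qquad\sum|c_\lambda|\ll BT .$$
The sum has at most $T^4$ terms.
\end{lemma}

\begin{proof}
By Cauchy's estimates and the Leibniz rule, $|(\chi_{a,b}u)^{(m)}|\le BC^{m+1}m!^2$ with a new absolute constant $C$. Expand the left side in a Fourier series on $[0,2T]$. Integrating by parts $m$ times, with $m$ a small multiple of $|\lambda-\gamma|^{1/2}$, gives $c_\lambda\ll B\exp(-c|\lambda-\gamma|^{1/2})$ for an absolute $c>0$. Both estimates follow.
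\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the parameters.} Choose a non-decreasing $\omega(t)\to\infty$ with $\mathcal I(\omega w)<\infty$, and put $w_1(t)=\sqrt t+\int_t^{t+1}\omega w$. Then $w_1$ is continuous and strictly increasing, $w=o(w_1)$, and $\mathcal I(w_1)<\infty$. For all large $k$ define $y_k$, $Y_k$ and $T_k$ by
$$y_k=(3/2)^k,\qquad Y_k=e^{y_k},\qquad w_1(T_k)=y_k .$$
We have $T_k\le y_k^2$ and
$$\sum_k\frac{y_k}{T_k}=\int_1^\infty\Big(\sum_{T_k\le t}y_k\Big)\frac{dt}{t^2}\le3\,\mathcal I(w_1)<\infty .$$
In particular $y_k=o(T_k)$. Next put
$$H_k=\lceil T_k^4e^{w(T_k)}\rceil,\quad M_k=\prod_{j\le k}H_j^6,\quad n_k=\big\lceil\sqrt{y_k\log M_k}\,\big\rceil,\quad\beta_k=\theta-5\sum_{j\ge k}\frac{y_j}{T_j}.$$
Since $\log H_k=o(y_k)$ and $y_k$ grows geometrically,
\begin{equation}\label{sizes}
\log M_k=o(n_k),\qquad \sqrt{y_k}\le n_k=o(y_k).
\end{equation}
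So $T_{k+1}$, $H_k$, $M_k$ and $e^{n_k}$ are all $Y_k^{o(1)}$. We shall start at an index $k_0$ so large that $\beta_{k_0}\ge\theta/2$ and that the asymptotic inequalities below hold for all $k>k_0$.

Let $\mathcal Q_k$ consist of $Y_k^{3/4}$ and the numbers $Y_k+aY_k^{4/5}$ for integers $0\le a<\lceil2T_k\rceil$. Define
$$\mathcal S=\bigcup_{k>k_0}\big\{t\in[3,T_k]:\ \|qt\|<2T_k/H_k\text{ for some }q\in\mathcal Q_k\big\}.$$
The $k$th set has measure $O(T_k^2/H_k)=O(T_k^{-2}e^{-w(T_k)})$ in any unit interval, and it meets $[t,t+1]$ only if $T_k\ge t$. As $\sum1/T_k<\infty$, this proves (c).

\emph{Step 2: the inductive statement.} We construct finite divisors $D_k$, finite families $\mathcal V_k$ of points called vertices (with repetitions allowed), and displacements $\delta_z\in\mathbb C$ for $z\in\mathcal V_k$. Write $\Phi_k$ for the function attached to $D_{k_0}+\dots+D_k$, and put
$$R_k(t)=2\Re\sum_{z\in\mathcal V_k}\Big(K(z+\delta_z,t)-K(z,t)-\delta_z\frac{e^{zt}}z\Big).$$
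We require the following.
\begin{enumerate}[(1)]
\item $D_{k_0}+\dots+D_k$ has mass at most $M_k$. Its points satisfy $\Re z\le\beta_k+1/T_k$ and $1\le\Im z\le3H_k^2Y_k$.
\item $\#\mathcal V_k\le M_k$. Each vertex has $\Re z=\beta_k$ and $Y_k/2\le\Im z\le3H_k^2Y_k$. Also $\sum|\delta_z|\le6H_k^4Y_k^{-2}$.
\item $|\Phi_k(t)-\kappa\log t-R_k(t)|\le C_ke^{-t/4}$ for $t\in[3,T_k]\setminus\mathcal S$, where $C_k=C_{k-1}+Y_k^{-1/2}$ for $k>k_0$.
\end{enumerate}
For $k=k_0$ take $D_k=0$, $\mathcal V_k=\emptyset$ and $C_k$ large enough. Now suppose that stage $k-1$ is complete. We drop the index $k$ from the parameters and mark those of stage $k-1$ with a prime.

\emph{Step 3: the function to be cancelled.} Put
$$\mathcal E(t)=\chi_{2,T'}(t)R_{k-1}(t)+\chi_{T'-1,T+1}(t)\big(\Phi_{k-1}(t)-\kappa\log t\big).$$
The two cutoffs add up to $1$ on $[3,T]$, so (3) gives
\begin{equation}\label{old}
|\Phi_{k-1}(t)-\kappa\log t-\mathcal E(t)|\le C_{k-1}e^{-t/4}\qquad(t\in[3,T]\setminus\mathcal S).
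\end{equation}
The function $e^{-\beta t}\mathcal E(t)$ is twice the real part of a sum of at most $2M'+1$ terms of the form in Lemma \ref{expand}. They are of three kinds.
\begin{itemize}
\item A vertex $z\in\mathcal V_{k-1}$ gives $\gamma=\Im z$ and
$$u(t)=e^{(\beta'-\beta)t}\int_0^{\delta_z}\Big(\frac{e^{vt}}{z+v}-\frac1z\Big)dv .$$
Here $B\ll|\delta_z|^2T'/Y'$. By (2) these bounds add up to at most $Y'^{-5+o(1)}$.
\item A point $z$ of the earlier divisors gives $\gamma=\Im z$ and $u(t)=\pm e^{-(\beta+i\gamma)t}K(z,t)$, in a region where $\Re t\ge T'-2$. Since $\beta-\Re z\ge(5y'-1)/T'$, the bound \eqref{K} gives $B\ll Y'^{-5}$.
\item The logarithm gives $\gamma=0$ and $u(t)=-\frac12\kappa e^{-\beta t}\log t$, in the same region. Here $B\ll Y'^{-5}$, because $y'=o(T')$.
\end{itemize}
Now $Y=Y'^{3/2}$, so that $Y^{-3}=Y'^{-4.5}$ and $Y^{0.7}=Y'^{1.05}$. Lemma \ref{expand} therefore gives
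\begin{equation}\label{E}
\mathcal E(t)=2e^{\beta t}\Re\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t}+O(e^{-T})\quad(3\le t\le T),\qquad\sum_{\lambda\in\Lambda}|c_\lambda|\le Y^{-3}.
\end{equation}
Here $\Lambda\subseteq(\pi/T)\mathbb Z\cap[-Y^{0.7},Y^{0.7}]$ and $\#\Lambda\le3M'T^4\le3M'H$. We keep frequencies with zero coefficient, so $\Lambda$ is not empty.

\emph{Step 4: the new zeros.} Let $J=H^2$, and let
$$W(\phi)=1+\sum_{j=1}^Jg_j(e^{ij\phi}+e^{-ij\phi})$$
be the multiple of $\cos^{2J}(\phi/2)$ with mean $1$. Then $0\le g_j\le1$, and
\begin{equation}\label{W}
0\le W(\phi)\le(2J+1)e^{-J\|\phi\|^2/4}\le3H^2e^{-T^2}\qquad\text{if }\|\phi\|\ge2T/H .
\end{equation}
For $\lambda\in\Lambda$, let $a(\lambda)$ be the least non-negative residue of $\lambda T/\pi$ modulo $\lceil2T\rceil$, and put $q_\lambda=Y+a(\lambda)Y^{4/5}\in\mathcal Q_k$. For each $\lambda\in\Lambda$ and $1\le j\le J$ we introduce two vertices:
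$$z=\beta+i(jq_\lambda+\lambda)\ \text{ with }\ \delta_z=zg_jc_\lambda,\qquad z=\beta+i(jq_\lambda-\lambda)\ \text{ with }\ \delta_z=zg_j\overline{c_\lambda}.$$
These form $\mathcal V_k$. We have $\#\mathcal V_k\le6M'H^3$, and (2) holds. For $t\in[3,T]\setminus\mathcal S$, equations \eqref{E} and \eqref{W} give
\begin{equation}\label{linear}
2\Re\sum_{z\in\mathcal V_k}\delta_z\frac{e^{zt}}z=2e^{\beta t}\Re\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t}\big(W(q_\lambda t)-1\big)=-\mathcal E(t)+O(e^{-T}).
\end{equation}

Let $\mathcal C_k$ be the family of points $c=z+ilY^{3/4}-l^2/H^2$ with $z\in\mathcal V_k$ and $|l|\le H$. Define
\begin{equation}\label{Dk}
D_k=\sum_{c\in\mathcal C_k}\Big(\sum_{\xi^n=1}[c-1+\xi]-n[c-1]\Big)+\sum_{z\in\mathcal V_k}\big([z+\delta_z]-[z]\big).
\end{equation}
Each $-[z]$ cancels the term with $l=0$ and $\xi=1$ that belongs to the same vertex. So negative multiplicities occur only at real parts at most $\beta-1<-1/2$. The mass of $D_k$ is $O(M'H^4n)$, even before cancellation. Since $n\le H$ and $|\delta_z|\le1/T$, condition (1) holds.

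The first sum in \eqref{Dk} is a signed sum of $2n\,\#\mathcal V_k$ parabolas with $q=Y^{3/4}$. By Lemma \ref{parabola}, it contributes at most $Y^{-1+o(1)}e^{-t/4}$ in absolute value to $\Phi_k(t)$ for $t\in[3,T]\setminus\mathcal S$. The second sum contributes $R_k(t)$ plus the left side of \eqref{linear}. Combining this with \eqref{old}, and using $e^{-T}\le Y^{-1}e^{-t/4}$, we obtain (3).

\emph{Step 5: the limit.} Let $D=\sum_kD_k$. The points of $D_k$ have ordinates in $[Y_k/2,Y_k^{1+o(1)}]$ and real parts in $(-3,\theta)$, and the displaced vertices have real part $\beta_k+o(1)$. This gives (a) and the first half of (b).

The ordinates of the points of $\mathcal C_k$ are
$$\pm\lambda+lY^{3/4}+j\,a(\lambda)Y^{4/5}+jY .$$
Distinct triples $(l,j,a(\lambda))$ give ordinates at least $Y^{3/4}/2$ apart. For a fixed triple and a fixed sign, the values of $\lambda$ are at least $2\pi$ apart. Hence
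\begin{equation}\label{sep}
\text{an interval of length $6$ contains the ordinates of at most two members of }\mathcal C_k .
\end{equation}
So $D_k$ has mass $O(n_k)=o(\log Y_k)$ in a horizontal strip of height $1$. This completes (b).

By (b) and \eqref{K}, the series for $\Phi_D(t)$ converges absolutely. Fix $t\in[3,\infty)\setminus\mathcal S$ and let $k\to\infty$ in (3). The constants $C_k$ are bounded, and $R_k(t)\ll Y_k^{-4}e^{\theta t}\to0$ by the first estimate of Step 3. This proves (d).
\end{proof}

The circles in \eqref{Dk} were not needed for (d). Their purpose is the next lemma. Write $D_k=\sum m_k(z)[z]$ and put
$$f_k(t)=\sum m_k(z)e^{zt},\qquad f=2\Re\sum_kf_k,\qquad Q(s)=\prod_z\Big(\Big(1-\frac sz\Big)\Big(1-\frac s{\bar z}\Big)\Big)^{m(z)} .$$
By (a) and (b), the product converges and is holomorphic for $\Re s>-1/2$.

\begin{lemma}\label{growth}
\begin{enumerate}[(i)]
\item For $t\ge0$ we have $\sum_{n_k<10t}M_k\ll e^{\theta t}$. For $0\le t\le n_k/10$ we have $f_k(t)\ll e^{\theta t-n_k/2}$. Consequently $\sum_k|f_k(t)|$ converges locally uniformly and is $O(e^{2\theta t})$.
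\item $Q(s)\ll_\eps(1+|s|)^\eps$ for $0\le\Re s\le2$, and $|Q(s)|\asymp1$ for $\Re s=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sizes} the series $\sum M_ke^{-\theta n_k/10}$ converges, which gives the first bound in (i). For $0\le t\le n/10$,
$$0\le\sum_{\xi^n=1}e^{(\xi-1)t}-ne^{-t}=ne^{-t}\sum_{j\ge1}\frac{t^{jn}}{(jn)!}\le\frac{nt^n}{n!}\le ne^{-n}.$$
So the circles contribute at most $M_ke^{\theta t-n_k}$ to $|f_k(t)|$. The displacements contribute at most $te^{\theta t}\sum|\delta_z|\le e^{\theta t}Y_k^{-1}$. This gives the second bound. For the last claim use $|f_k(t)|\le M_ke^{\theta t}$ when $n_k<10t$.

For (ii), note that $Q(s)=\prod_kQ_k(s)\overline{Q_k(\bar s)}\,|Q_k(0)|^{-2}$, where
$$Q_k(s)=\prod_{c\in\mathcal C_k}\big(1-(1+s-c)^{-n_k}\big)\prod_{z\in\mathcal V_k}\Big(1-\frac{\delta_z}{s-z}\Big).$$
We have $Q_k(s)=1+O(Y_k^{-1/2})$ unless $\Im s\in[Y_k/4,Y_k^{1.1}]$, and these intervals are disjoint. On the line $\Re s=2$ we have $Q_k(s)=1+O(M_k2^{-n_k})$ uniformly, which gives the second assertion.

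Now let $\Re s\ge-1/4$. The factors with $|\Im(s-c)|\ge3$ have bounded product. By \eqref{sep} there are at most two other $c$, and each contributes at most $1+4^{n_k}$. The product over $\mathcal V_k$ is bounded outside the discs of radius $1/10$ about the vertices. So $Q_k(s)\ll16^{n_k}=Y_k^{o(1)}$ outside these discs. As $Q_k$ is holomorphic for $\Re s>-1/2$, the maximum principle gives the same bound inside them.
\end{proof}

\section{Partial Euler products with zeros off the critical line}

Let $L$ be attached to an elliptic curve or to a trace sequence. Write $-L'/L(s)=\sum b_nn^{-s}$. Then $b_n$ is supported on prime powers, $b_p=a_p\log p$, and $|b_{p^k}|\le2p^{k/2}\log p$. Put
$$\psi(x)=\sum_{n\le x}b_n,\qquad A(t)=\sum_{2\le n\le e^t}\frac{b_n}{n\log n},\qquad U(x)=\sum_{\sqrt x<p\le x}\frac{a_p^2-2p}{2p^2}.$$
Expanding the logarithms of the Euler factors gives
\begin{gather}
\log P(e^t)=-A(t)-U(e^t)+o(1),\label{PA}\\
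\log L(1+s)=s\int_0^\infty A(t)e^{-st}\,dt\qquad(\Re s>1/2).\label{LA}
\end{gather}
The function $U$ is always bounded. For an elliptic curve, $U(x)\to-\log\sqrt2$ by \cite[Lemma 4.1]{She}. The same limit holds for a Sato--Tate distributed trace sequence, by partial summation, because $a_p^2/p$ has mean $1$.

Let $D$, $\Phi=\Phi_D$, $f$ and $Q$ be as in Section \ref{sec2}. The next lemma identifies the constant in our asymptotics.

\begin{lemma}\label{constant}
Suppose that $L$ is holomorphic for $\Re s>1$ and at $s=1$, where it has order $r$. Suppose that $A(t)=-r\log t-c-\Phi(t)+h(t)$, where $\int_t^{t+1}|h|\to0$ as $t\to\infty$. Then $\sqrt2\,e^c=C_L$.
\end{lemma}

\begin{proof}
For real $s\ge1$ and $z$ in the support of $D$,
$$s\int_0^\infty K(z,t)e^{-st}\,dt=\int_0^\infty\frac{s\,du}{(z-u)(s-z+u)}=-\log\Big(1-\frac sz\Big).$$
The double integral of absolute values is $O_s(|z|^{-1}\log(2|z|))$, so we may sum over $D$. With \eqref{LA} this gives
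$$L(1+s)=Q(s)\exp\Big(s\int_0^\infty(A+\Phi)(t)\,e^{-st}\,dt\Big).$$
By analytic continuation the identity holds for all $s>0$. As $s\to0^+$, the exponent is $r(\log s+\Eu)-c+o(1)$ and $Q(s)\to1$. Hence $L^{(r)}(1)/r!=e^{r\Eu-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{main} with $\theta=1/100$. Put
$$d(u)=-r-f(\log u),\qquad\Psi(x)=\int_1^xd(u)\,du .$$
By Lemma \ref{growth}, $d(u)\ll u^{0.02}$. We shall choose the $a_p$ so that $\psi$ follows $\Psi$. For real $y$ write $\mathcal L=\log(2+|y|)$.

\emph{Step 1: a random background.} Let $p_1<p_2<\cdots$ be the primes, and let $X_1,X_2,\dots$ be independent variables with the Sato--Tate law on $[-2,2]$. Put
$$u_p=\pm X_m(\sqrt p-p^{1/4}),$$
with the sign $+$ for $p=p_{2m-1}$ and the sign $-$ for $p=p_{2m}$. The pairing and partial summation give
\begin{equation}\label{pairs}
\sum_{p\le x}u_p\log p\ll\sqrt x\log x .
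\end{equation}
By the strong law of large numbers, $u_p/\sqrt p$ is almost surely Sato--Tate distributed. Almost surely we also have
\begin{equation}\label{random}
\sum_{p\le x}u_pp^{-iy}\log p\ll x(\log x)\mathcal L^{1/2}\qquad(x\ge2,\ y\in\mathbb R).
\end{equation}
To see this, group the terms in pairs. The pairs are independent with mean zero, and the squares of their bounds add up to $O(x^2\log x)$. By Hoeffding's inequality, \eqref{random} with a large constant fails at a given $(x,y)$ with probability $O(x^{-4}(2+|y|)^{-4})$. Apply the Borel--Cantelli lemma to $x\in\mathbb N$ and $y\in x^{-1}\mathbb Z$. The remaining $y$ follow because the derivative of the sum in $y$ is $O(x^{3/2}\log x)$. Fix an outcome with both properties.

\emph{Step 2: the traces.} Consider the blocks $I_j=(j^{20},(j+1)^{20}]$ for $j\ge j_0$, and put $a_p=0$ for $p\le j_0^{20}$. Write $x=j^{20}$, so that $|I_j|\asymp x^{0.95}$. Ingham \cite{Ing} proved the prime number theorem for intervals of length at least $x^{5/8+\eps}$, so $\sum_{p\in I_j}\log p\sim|I_j|$.

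Suppose that $a_p$ has been chosen for $p\le x$, with $|a_p|\le2\sqrt p$. This determines $b_n$ at the $O(x^{0.45})$ proper prime powers in $I_j$, and their sum $B_j$ is $O(x^{0.95}\log x)$. Define $e_j$ by
\begin{equation}\label{block}
\sum_{p\in I_j}\big(u_p+d(p)+e_j\big)\log p+B_j=\int_{I_j}d(u)\,du .
\end{equation}
By \eqref{pairs}, $e_j\ll x^{0.02}$. For $p\in I_j$, obtain $a_p$ by rounding $u_p+d(p)+e_j$ up or down. Choose the directions successively, so that the accumulated error, weighted by $\log p$, stays $O(\log x)$. Then
$$|a_p|\le2\sqrt p-2p^{1/4}+O(p^{0.02})\le2\sqrt p$$
if $j_0$ is large, so the construction continues. Since $a_p-u_p=o(\sqrt p)$, part (i) holds. Summing \eqref{block} over complete blocks, and treating the last block with \eqref{pairs} and trivial bounds, we find
\begin{equation}\label{psi}
\psi(x)=\Psi(x)+O(x^{0.97}).
\end{equation}

\emph{Step 3: the zeros and the product.} For $\Re s>1$, Lemma \ref{growth}(i) gives $Q'/Q(s)=\int_0^\infty f(t)e^{-st}dt$. Hence
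\begin{equation}\label{logder}
\frac{L'}L(1+s)-\frac{Q'}Q(s)-\frac rs=-\int_1^\infty x^{-1-s}\,d(\psi-\Psi)(x).
\end{equation}
By \eqref{psi}, the right side converges and is holomorphic for $\Re s>-0.03$. So in that half-plane $L(1+s)$ is $s^rQ(s)$ times a holomorphic function without zeros. Together with Theorem \ref{main}(a), this proves (ii).

By \eqref{K} we have $\int_1^tf(v)\,dv/v=\Phi(t)-\Phi(1)$. Partial summation in \eqref{psi} therefore gives
$$A(t)=-r\log t-c-\Phi(t)+o(1)$$
for some constant $c$. By \eqref{PA} and Lemma \ref{constant},
$$P(x)\sim C_L(\log x)^re^{\Phi(\log x)}\qquad(x\to\infty).$$
Now (iii) follows from Theorem \ref{main}(c) and (d), with exceptional set $\{e^t:t\in\mathcal S\}$.

\emph{Step 4: growth.} By \cite{OAI}, $\zeta(s)\ne0$ for $\Re s>7/8$. The explicit formula then gives, in the usual way,
\begin{equation}\label{qrh}
\sum_{p\le x}p^{-iy}\log p=\int_1^xu^{-iy}\,du+O\big(x^{7/8}\log^2(x(2+|y|))\big)\qquad(x\ge2,\ y\in\mathbb R).
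\end{equation}
We claim that
\begin{equation}\label{delta}
\Delta(x,y):=\sum_{p\le x}d(p)p^{-iy}\log p-\int_1^xd(u)u^{-iy}\,du\ll x^{0.9}\mathcal L^2 .
\end{equation}
The constant term of $d$ is covered by \eqref{qrh}. By Lemma \ref{growth}(i), the $f_k$ with $n_k\ge10\log x$ contribute $O(1)$. The remaining $D_k$ have total mass $O(x^{0.01})$, and their points satisfy $\log|z|\ll n_k^2\ll\log^2x$. By \eqref{qrh} and partial summation, each term $u^z$ or $u^{\bar z}$ contributes $O(x^{7/8+0.01}\mathcal L^2\log^4x)$. This proves \eqref{delta}.

Trivially $\Delta(x,y)\ll x^{1.02}$. Taking the geometric mean of the two bounds, with weights $1/4$ and $3/4$, gives $\Delta(x,y)\ll x\mathcal L^{1/2}$. Also, inserting \eqref{delta} with $y=0$ into \eqref{block} improves the bound for $e_j$ to $O(\log x)$. Thus $a_p=u_p+d(p)+O(\log p)$. Using \eqref{random}, and estimating proper prime powers trivially, we get
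$$\int_1^xu^{-iy}\,d(\psi-\Psi)(u)\ll x(\log x)\mathcal L^{1/2}.$$
So the right side of \eqref{logder} is $O_\eps(\mathcal L^{1/2})$ for $\Re s\ge\eps$ and $\Im s=y$. Integrate horizontally from the line $\Re s=2$, where $|L(1+s)/Q(s)|\asymp1$. We obtain
$$|L(1+s)|\le|Q(s)|\exp\big(O_\eps(\mathcal L^{1/2})\big)\qquad(\eps\le\Re s\le2),$$
and (iv) follows from Lemma \ref{growth}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{main} with $w=0$. Let $\mathcal Z$ consist of $1+z$ and $1+\bar z$, each with multiplicity $m(z)$, for all $z$ with $\Re z>0$. The assertions about $\mathcal Z$ itself follow from (a) and (b).

Suppose that $\mathcal Z$ is the multiset of zeros of $L(E,s)$ in $\Re s>1$. The explicit formula (see \cite[Section 4]{She}) reads
$$e^{-t}\psi(e^t)=-r-2\Re\sum_{\Re z>0}m(z)\frac{e^{zt}}{1+z}-V(t)+O(e^{-t/3}),\qquad V(t)=\sum_{\substack{\Re\rho\le1\\\rho\ne1}}\frac{e^{(\rho-1)t}}\rho ,$$
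where $\rho$ runs over non-trivial zeros. There are $O(\log T)$ zeros in a unit interval at height $T$. So $V$ has a bounded primitive on $[1,\infty)$, and, as in Cram\'er's theorem \cite[Theorem 13.5]{MV},
$$\int_t^{t+1}|V|^2\ll\sum_{\rho,\rho'}\frac1{|\rho\rho'|(1+|\Im(\rho-\rho')|)}\ll1 .$$
By partial summation,
$$A(t)=\frac{e^{-t}\psi(e^t)}t+\int_1^te^{-v}\psi(e^v)\Big(\frac1v+\frac1{v^2}\Big)dv+\text{constant}.$$
This operation sends $e^{zt}/(1+z)$ to a primitive of $e^{zt}/t$, that is, to $K(z,t)$ plus a constant. The sum over $\Re z>0$ converges absolutely and locally uniformly, and the points of $D$ with $\Re z\le0$ contribute $O(1/t)$ to $\Phi(t)$. Therefore
$$A(t)=-r\log t-c-\Phi(t)-V(t)/t+o(1).$$
Lemma \ref{constant} gives $\sqrt2\,e^c=C_L$. By Chebyshev's inequality, the set where $|V(t)|>t^{2/3}$ has finite measure. Outside this set and $\mathcal S$, the asymptotic follows from \eqref{PA} and Theorem \ref{main}(d).
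\end{proof}

\section{Refinement of Goldfeld's theorem}

In this section we prove Theorem \ref{thmC}. We use Tur\'an's second main theorem \cite[Chapter 5]{Mon}: if $x_1,\dots,x_n\in\mathbb C$ satisfy $\max|x_j|\ge1$ and $m\ge0$ is an integer, then
\begin{equation}\label{turan}
\max_{m<k\le m+n}\Big|\sum_jx_j^k\Big|\ge\Big(\frac n{8e(m+n)}\Big)^n .
\end{equation}

Assume the hypotheses of Theorem \ref{thmC}. Suppose, for a contradiction, that $L(1+s)$ has a zero with real part greater than some $\sigma_1>\sigma_0$. We first remove real zeros. Let $\rho_1,\dots,\rho_h$ be the zeros of $L(1+s)$ in $[\sigma_1,1/2]$, with multiplicity, and put
$$G(s)=L(1+s)\prod_j\frac s{s-\rho_j},\qquad F(t)=-A(t)-\sum_j\int_0^t\frac{e^{\rho_ju}-1}u\,du .$$
Then $F(t)\ll e^{t/2}$, and by \eqref{LA},
\begin{equation}\label{GF}
\log G(s)=-s\int_0^\infty F(t)e^{-st}\,dt\qquad(\Re s>1/2).
\end{equation}
By \eqref{PA}, $F(t)\le-A(t)\le C'e^{\sigma_0t}$ outside a set $\mathcal T$ with $|\mathcal T\cap[t,t+1]|\le e^{-w(t)}$ for large $t$.

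Write $z=\beta+i\gamma$ for the zeros of $G$ with $\beta\ge\sigma_1/2$, and put $\ell(y)=\log(e+|y|)$. Since $G$ has polynomial growth, Jensen's formula and Landau's lemma \cite[\S3.9]{Tit} show that there are $O(\ell(y))$ zeros with $|\gamma-y|\le1$, and that
\begin{equation}\label{landau}
\frac{G'}G(s)=\sum_{|\gamma-y|\le1}\frac1{s-z}+O(\ell(y))\qquad(\sigma_1\le\Re s\le1,\ y=\Im s).
\end{equation}
For $u\ge1$ define
$$\varphi(u)=\max\Big(\sigma_1,\ \sup_z\Big(\beta-\frac{\ell(\gamma)}u\Big)\Big).$$
This function is non-decreasing and bounded. Let $\Gamma_u$ be the curve
$$\Re s=\min\Big(1,\ \varphi(u)+\frac{1+\ell(\Im s)}u\Big).$$
Points on or to the right of $\Gamma_u$ are at distance $\gg1/u$ from the zeros. So \eqref{landau} gives $\log G(s)\ll u\,\ell(\Im s)$ there.

\begin{lemma}\label{meansquare}
For $t\ge1$ we have $\big(\int_t^{t+1}|F|^2\big)^{1/2}\ll te^{t\varphi(3t)}$.
\end{lemma}

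\begin{proof}
Let $\chi$ be smooth, supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Its transform $X(s)=\int\chi(v)e^{sv}dv$ decays rapidly in vertical strips. By \eqref{GF} and a shift of contour,
$$\int F(t+v)\chi(v)e^{-i\xi v}\,dv=-\frac1{2\pi i}\int_{\Gamma_{3t}}\log G(s)\,e^{st}X(s-i\xi)\frac{ds}s .$$
On this contour $e^{st}\ll e^{t\varphi(3t)}(1+|\Im s|)^{1/3}$. So the right side is
$$\ll te^{t\varphi(3t)}\ell(\xi)(1+|\xi|)^{-2/3},$$
and the lemma follows from Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose first that $G$ has no zero with $\beta>\sigma_1$. Then $\varphi=\sigma_1$, and some $\rho_j$ exceeds $\sigma_1$. By Lemma \ref{meansquare}, $-A(t)\gg e^{\rho_jt}/t$ on at least half of every unit interval far enough out. This is impossible, since $w(t)\to\infty$.

So $\Theta=\sup\beta>\sigma_1$. We fix some constants. Choose $\eta\in(0,1]$ such that no zero has $\beta\ge\sigma_1$ and $|\gamma|\le2\eta$. By \eqref{landau} and Fubini's theorem, we may choose $\sigma_2\in(\sigma_1,\Theta)$ with
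\begin{equation}\label{line}
\int_{\mathbb R}\Big|\frac{G'}G(\sigma_2+iy)\Big|\frac{dy}{1+y^2}<\infty .
\end{equation}
Choose $C_1\ge1$ such that at most $C_1\ell(y)$ zeros have $|\gamma-y|\le2$, for every $y$. Put $B=7C_1$ and
$$\Omega(\tau)=\tau\big(\varphi(12\tau)-\varphi(\tau/B)\big)\ge0 .$$
We shall prove that
\begin{equation}\label{goal}
w(\tau)\le8\,\Omega(\tau)+O(\log\tau)
\end{equation}
for large $\tau$. Since $\varphi$ is monotone and bounded, $\sum_j2^{-j}\Omega(2^j)$ converges by telescoping. So \eqref{goal} gives $\sum_j2^{-j}w(2^j)<\infty$, which contradicts $\mathcal I(w)=\infty$.

Let $z_0=\beta_0+i\gamma_0$ attain the supremum in $\varphi(\tau/B)$, and put $\ell_0=\ell(\gamma_0)$. Then
\begin{equation}\label{extremal}
\beta_0=\varphi(\tau/B)+B\ell_0/\tau,\qquad\beta-\beta_0\le B|\gamma-\gamma_0|/\tau\quad\text{for every zero }z .
\end{equation}
As $\varphi(u)\to\Theta$, we have $\beta_0\to\Theta$ and $\ell_0=o(\tau)$. Put $n=\lceil C_1\ell_0+\log\tau\rceil=o(\tau)$. For an integer $k\in(2n,3n]$ put $T=k\tau/n$, $V=5k/\eta^2$, and
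$$\mathcal W(s)=e^{Ts+Vs^2},\qquad g(t)=\frac{e^{-(t-T)^2/(4V)}}{\sqrt{4\pi V}},\qquad J=\int_\tau^{4\tau}|F(t)|e^{-\beta_0t}g(t)\,dt .$$
Thus $\mathcal W(s)=\int_{\mathbb R} g(t)e^{st}dt$. Since $2\tau\le T\le3\tau$ and $V=o(\tau)$, the range $t\notin[\tau,4\tau]$ contributes $O(e^{-\tau})$ to each integral over $t$ below. We write $c$ for a positive constant independent of $\tau$.

\emph{A lower bound for $J$.} By \eqref{GF},
$$I:=\frac1{2\pi i}\int_{\Re s=1}\frac{G'}G(s)\,\mathcal W(s-z_0)\,ds=-\int_0^\infty F(t)\big(te^{-z_0t}g(t)\big)'dt .$$
Hence $I\ll\tau^2e^{\ell_0}J+e^{-\tau}\le e^{2n}J+e^{-\tau}$. Moving the contour to $\Re s=\sigma_2$ and using \eqref{line}, we also have
$$I=\sum_{\beta>\sigma_2}\mathcal W(z-z_0)+O(e^{-c\tau}).$$
By \eqref{extremal},
$$|\mathcal W(z-z_0)|\le\exp\big(3B|\gamma-\gamma_0|+V/4-V(\gamma-\gamma_0)^2\big).$$
So the zeros with $|\gamma-\gamma_0|>2$ contribute $O(\ell_0e^{-V})=O(e^{-9n})$. The other terms are the $k$th powers of at most $n$ numbers independent of $k$, one of which is $1$. By \eqref{turan} with $m=2n$, we can choose $k$ so that their sum has modulus at least $e^{-5n}$. For this $k$,
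\begin{equation}\label{lower}
J\gg e^{-7n}.
\end{equation}

\emph{The signed integral is small.} By \eqref{GF},
$$\int_0^\infty F(t)e^{-\beta_0t}g(t)\,dt=-\frac1{2\pi i}\int_{\Re s=1}\log G(s)\,\mathcal W(s-\beta_0)\frac{ds}s .$$
Move the contour so that it follows $\Re s=\sigma_2$ for $|\Im s|\le\eta$ and $\Gamma_{\tau/B}$ for $|\Im s|\ge\eta$, with horizontal joins. No zero is crossed. The middle segment contributes $O(e^{-c\tau})$. On the rest, with $y=\Im s$, we have $\log G(s)\ll\tau\ell(y)$ and $\Re s-\beta_0\le B(1+\ell(y))/\tau$. Hence $\mathcal W(s-\beta_0)\ll(1+|y|)^{4B}e^{-Vy^2}$ there. The integral is therefore $O(\tau e^{-V\eta^2})=O(e^{-9n})$.

\emph{Conclusion.} Write $F_+=\max(F,0)$. Since $|F|=2F_+-F$, the last estimate and \eqref{lower} give
$$\int_\tau^{4\tau}F_+(t)e^{-\beta_0t}g(t)\,dt\gg e^{-7n}.$$
The complement of $\mathcal T$ contributes $O(e^{-c\tau})$ to this integral. On $\mathcal T$ we use $g\le1$, the Cauchy--Schwarz inequality and Lemma \ref{meansquare} in each unit interval. For $\tau\le t\le4\tau$, equation \eqref{extremal} gives
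$$t(\varphi(3t)-\beta_0)\le\frac t\tau\big(\Omega(\tau)-B\ell_0\big)\le4\,\Omega(\tau)-B\ell_0 .$$
It follows that
$$e^{-7n}\ll\tau^2\exp\big(-w(\tau)/2+4\,\Omega(\tau)-B\ell_0\big).$$
Since $7n=B\ell_0+O(\log\tau)$, this is \eqref{goal}.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{corA}]
The asymptotic in (i) gives $\log P(x)\ll x^{\sigma_0}$ outside the exceptional set, for every $\sigma_0>0$. So (ii) implies (i) by Theorem \ref{thmC}. If $\mathcal I(w)<\infty$, then Theorem \ref{thmA} gives a counterexample to (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
If $\mathcal I(w)=\infty$ then $w(t)\to\infty$. So the union of a $w$-thin set and a set of finite logarithmic measure has unbounded complement.

In (i), Theorem \ref{thmC} gives the Riemann Hypothesis for $L(E,s)$. By Theorem \ref{sheth} we then have $C(\log x)^{\rk(E)}\sim C_L(\log x)^r$ along an unbounded set. Hence $\rk(E)=r$ and $C=C_L$.

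If (ii) fails, then the set where $P(x)\ge(1-\eps)|C_L|(\log x)^r$ is $w$-thin for a weight equal to $\eps t/\log t$ for large $t$. This weight has $\mathcal I(w)=\infty$, so Theorem \ref{thmC} gives the Riemann Hypothesis. By Theorem \ref{sheth}, the complement of our set then has finite logarithmic measure. This contradicts the first paragraph.
\end{proof}

\end{document}
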